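\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}
\newtheorem{exam}[theo]{Example}
\newenvironment{theorem}{\begin{theo}\begin{leftbar}}{\end{leftbar}\end{theo}}
\newenvironment{lemma}{\begin{lem}\begin{leftbar}}{\end{leftbar}\end{lem}}
\newenvironment{proposition}{\begin{prop}\begin{leftbar}}{\end{leftbar}\end{prop}}
\newenvironment{definition}{\begin{defi}\begin{leftbar}}{\end{leftbar}\end{defi}}
\newenvironment{remark}{\begin{remk}\begin{leftbar}}{\end{leftbar}\end{remk}}
\newenvironment{convention}{\begin{conv}\begin{leftbar}}{\end{leftbar}\end{conv}}
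\newenvironment{example}{\begin{exam}\begin{leftbar}}{\end{leftbar}\end{exam}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\NSym}{\operatorname{NSym}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\et}[1]{\eta^{(q)}_{#1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The product rule for the enriched $q$-monomial functions via lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We give a short, self-contained proof of Grinberg and
Vassilieva's ``stufufuffle'' rule for multiplying two enriched $q$-monomial
quasisymmetric functions. The terms of the rule are weighted lattice paths, and
the paths to any point off the coordinate axes have total weight $q+1$. The rule
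follows from this fact and the identity $|A\cup B|+|A\cap B|=|A|+|B|$.

The argument applies directly to every element $q$ of every commutative ring,
and uses neither Hopf algebras nor $P$-partitions. We obtain all three known
versions of the rule.
\end{abstract}

\tableofcontents

\section{\label{sec.intro}Introduction}

The ring $\QSym$ of \textit{quasisymmetric functions}, which goes back to Gessel
\cite{Gessel84}, has many bases whose products are described by some kind of
shuffle. The simplest one is the monomial basis $(M_\alpha)$. Its product
$M_\delta M_\varepsilon$ is a sum over lattice paths with steps $(1,0)$, $(0,1)$
and $(1,1)$ (see, e.g., \cite[\S 4]{AguHsi04}), as one sees by multiplying out
and recording how the two tuples of summation indices interlace.

Stembridge's peak algebra \cite{Stembr97} has a similar basis, consisting of
Hsiao's monomial peak functions \cite{Hsiao07}. Grinberg and Vassilieva
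\cite{GriVas22,GriVas24} placed these (up to sign) in the family of
\textit{enriched $q$-monomial functions}
\[
\et{(\alpha_1,\ldots,\alpha_k)}
=\sum_{i_1\leq\cdots\leq i_k}(q+1)^{|\{i_1,\ldots,i_k\}|}\,
x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}.
\]
Hsiao's functions appear at $q=1$, and Hoffman's essential functions
\cite{Hoffma15} at $q=0$. The central result of \cite{GriVas24} expands
$\et{\delta}\et{\varepsilon}$ in this family. It is governed by the
\textit{stufufuffle product}, in which $a$ consecutive entries of $\delta$ may
merge with $b$ consecutive entries of $\varepsilon$ as long as $|a-b|\leq 1$.
The same product occurs in work of Bouillot, Novelli and Thibon \cite{BoNoTh22},
and a special case is the block shuffle of Hirose and Sato \cite{HirSat22}.

We know of three earlier routes to this rule. In \cite{GriVas24}, one inverts
$q+1$, constructs the dual basis in the Hopf algebra $\NSym$, computes its
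coproduct, dualizes, and then removes the invertibility assumption by a change
of base ring. (The treatment of a different basis in \cite{BoNoTh22} also goes
through $\NSym$.) In \cite[Corollary 1]{GriVas22}, following the case $q=1$ in
\cite{GriVas21}, a version of the rule is deduced from a shuffle formula for
weighted enriched $P$-partitions and an inclusion--exclusion expansion of their
generating functions. Finally, when $t=1/(q+1)$ exists, the series
$t^{\ell(\alpha)}\et{\alpha}$ are the quasisymmetric counterparts of Yamamoto's
interpolated multiple zeta values, and a recursive form of the rule amounts to
his $t$-harmonic product (\cite{Yamamo13}; see also \cite{HofIha17}). This route
relies on the rule for $M_\delta M_\varepsilon$ and on an induction, after which
one still has to solve the recursion and clear the denominators.

In this paper, we prove the rule by expanding both sides and comparing terms,
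much as one does for $M_\delta M_\varepsilon$. The only computation is the total
weight of the lattice paths with a given endpoint (Lemma \ref{lem.paths}). The
generating function of the steps of these paths is not new: it is the formal
group law that describes the coproduct in \cite{BoNoTh22} and in
\cite[\S 4.5]{GriVas24}. Our contribution is the observation that this one path
count already implies the whole rule, so that no duality, auxiliary family of
functions, induction or division by $q+1$ is required.

\subsection{Structure of the paper}

Section \ref{sec.qsym} fixes notation, and Section \ref{sec.eta} defines the
functions $\et{\alpha}$. The product rule \cite[Theorem 5.1]{GriVas24} is stated
and proved in Subsection \ref{subsec.comps}. The last two subsections, on which
that proof does not depend, translate it into its other two versions
\cite[Theorems 5.9 and 5.14]{GriVas24}. For the last version, we supply a
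bijection that is omitted in \cite{GriVas24}.

\section{\label{sec.qsym}Quasisymmetric functions}

Our notation follows \cite{GriVas24}. Throughout, $\kk$ is a commutative ring,
$\NN=\{0,1,2,\ldots\}$, and $[n]=\{1,2,\ldots,n\}$.

A \emph{composition} is a possibly empty tuple
$\alpha=(\alpha_1,\ldots,\alpha_k)$ of positive integers. It has \emph{length}
$\ell(\alpha)=k$, \emph{size} $|\alpha|=\alpha_1+\cdots+\alpha_k$, and set of
partial sums $D(\alpha)=\{\alpha_1+\cdots+\alpha_s\mid 0<s<k\}$. A composition
is determined by its size and its set of partial sums. We write $\Comp$ for the
set of compositions, and $\beta\gamma$ for the concatenation of $\beta$ and
$\gamma$.

The \emph{monomial quasisymmetric function} of
$\alpha=(\alpha_1,\ldots,\alpha_k)$ is
\[
M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}
\in\kk[[x_1,x_2,x_3,\ldots]],
\]
and $\QSym$ is the $\kk$-linear span of these series.

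\begin{convention}
For a statement $\mathcal{A}$, the symbol $[\mathcal{A}]$ stands for $1$ if
$\mathcal{A}$ holds and for $0$ otherwise.

We let $\cI_k$ be the set of weakly increasing $k$-tuples of positive integers.
For $\bi=(i_1,\ldots,i_k)\in\cI_k$ and a composition $\alpha$ of length $k$, we
abbreviate
\[
V(\bi):=\{i_1,\ldots,i_k\}
\qquad\text{and}\qquad
x_{\bi}^{\alpha}:=x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}.
\]
\end{convention}

\section{\label{sec.eta}The enriched $q$-monomial functions}

\begin{convention}
Let $q\in\kk$ be arbitrary, and let $r:=q+1$. Neither $q$ nor $r$ is assumed to
be invertible.
\end{convention}

\begin{definition}
\label{def.eta}The \emph{enriched $q$-monomial function} of a composition
$\alpha$ is
\[
\et{\alpha}:=\sum_{\substack{\beta\in\Comp;\ |\beta|=|\alpha|;\\
D(\beta)\subseteq D(\alpha)}}r^{\ell(\beta)}M_\beta .
\]
\end{definition}

This is the definition used in \cite{GriVas24}. It agrees with the formula in
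the introduction, as is noted in \cite[Proposition 3.5]{GriVas24}; we include
the verification.

\begin{proposition}
\label{prop.eta}If $\alpha$ is a composition of length $k$, then
\[
\et{\alpha}=\sum_{\bi\in\cI_k}r^{|V(\bi)|}x_{\bi}^{\alpha}.
\]
\end{proposition}

\begin{proof}
For $k=0$, both sides are $1$. For $k>0$, sort the tuples $\bi$ by the set
$S=\{s\in[k-1]\mid i_s<i_{s+1}\}$. The tuples with a given $S$ contribute
$r^{\ell(\beta)}M_\beta$, where $\beta$ is the composition of size $|\alpha|$
with $D(\beta)=\{\alpha_1+\cdots+\alpha_s\mid s\in S\}$. As $S$ runs through the
subsets of $[k-1]$, this set runs through the subsets of $D(\alpha)$.
\end{proof}

\section{\label{sec.prod}The product rule for $\et{\alpha}$}

\begin{convention}
In this section, $\delta=(\delta_1,\ldots,\delta_n)$ and
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_m)$ are any two compositions.
\end{convention}

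\subsection{\label{subsec.comps}The product rule in terms of compositions}

Here is the theorem of Grinberg and Vassilieva \cite[Theorem 5.1]{GriVas24}.

\begin{theorem}
\label{thm.main}We have
\begin{align*}
\et{\delta}\et{\varepsilon}
=\sum\ &(-q)^{\sum_{s=1}^{k}\max\{\ell(\beta_s),\ell(\gamma_s)\}-k}\,
(q-1)^{|\{s\in[k]\,\mid\,\ell(\beta_s)=\ell(\gamma_s)\}|}\\
&\qquad\cdot\et{(|\beta_1|+|\gamma_1|,\ \ldots,\ |\beta_k|+|\gamma_k|)},
\end{align*}
summed over all $k\in\NN$ and all factorizations $\delta=\beta_1\cdots\beta_k$
and $\varepsilon=\gamma_1\cdots\gamma_k$ into possibly empty compositions such
that
\[
|\ell(\beta_s)-\ell(\gamma_s)|\leq 1
\quad\text{and}\quad
\ell(\beta_s)+\ell(\gamma_s)>0
\qquad\text{for all }s\in[k].
\]
\end{theorem}

A term of this sum is determined by the pairs $(\ell(\beta_s),\ell(\gamma_s))$,
which we regard as the steps of a path.

\begin{definition}
A \emph{step} is a pair $(a,b)\in\NN^2\setminus\{(0,0)\}$ with $|a-b|\leq 1$.
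Its \emph{weight} is
\[
w(a,b):=(-q)^{\max\{a,b\}-1}(q-1)^{[a=b]}.
\]
A \emph{path} $\pi$ is a finite sequence of steps, and $w(\pi)$ is the product
of their weights. We let $\cP(a,b)$ be the finite set of paths whose steps add
up to $(a,b)$. In particular, $\cP(0,0)$ consists of the empty path, of weight
$1$.

Read a path $\pi\in\cP(n,m)$ from left to right, letting each step $(a,b)$
\emph{cover} the next $a$ entries of $\delta$ and the next $b$ entries of
$\varepsilon$. We write $\langle\pi\rangle$ for the composition whose $s$-th
entry is the sum of the entries covered by the $s$-th step.
\end{definition}

In these terms, Theorem \ref{thm.main} says precisely that
\begin{equation}
\et{\delta}\et{\varepsilon}
=\sum_{\pi\in\cP(n,m)}w(\pi)\,\et{\langle\pi\rangle}.
\label{eq.main}
\end{equation}

\begin{example}
The set $\cP(2,1)$ contains three paths made of unit steps, each of weight $1$;
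two paths using the step $(1,1)$, each of weight $q-1$; and the one-step path
$(2,1)$, of weight $-q$. Accordingly,
\begin{align*}
\et{(1,2)}\et{(4)}
&=\et{(1,2,4)}+\et{(1,4,2)}+\et{(4,1,2)}\\
&\qquad+(q-1)\et{(1,6)}+(q-1)\et{(5,2)}-q\et{(7)}.
\end{align*}
The six weights add up to $3+2(q-1)-q=r$.
\end{example}

This total is the same for every endpoint off the axes:

\begin{lemma}
\label{lem.paths}For all $a,b\in\NN$, we have
\[
\sum_{\pi\in\cP(a,b)}w(\pi)=r^{[a>0\text{ and }b>0]}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.paths}.]
The steps are $(c+1,c)$, $(c,c+1)$ and $(c+1,c+1)$ for $c\in\NN$. Their
generating function in $\kk[[u,v]]$ is therefore
\[
W=\sum_{c\in\NN}(-quv)^c\bigl(u+v+(q-1)uv\bigr)=1-\frac{(1-u)(1-v)}{1+quv}.
\]
Hence the generating function of all paths is
\[
\sum_{k\in\NN}W^k=\frac{1}{1-W}=\frac{1+quv}{(1-u)(1-v)}.
\]
Its coefficient of $u^av^b$ is $1+q$ if $a>0$ and $b>0$, and is $1$ otherwise.
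\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
A \emph{labelled path} is a path $\pi\in\cP(n,m)$ together with a weakly
increasing tuple $\bh$ of positive integers, one for each step. By Proposition
\ref{prop.eta}, the right hand side of (\ref{eq.main}) is
\begin{equation}
\sum_{\text{labelled paths }(\pi,\bh)}
w(\pi)\,r^{|V(\bh)|}\,x_{\bh}^{\langle\pi\rangle}.
\label{eq.labelled}
\end{equation}
Each monomial occurs here only finitely often, so we may regroup the terms.

Give each entry of $\delta$ and of $\varepsilon$ the label of the step that
covers it. This \emph{induces} a pair $(\bi,\bj)\in\cI_n\times\cI_m$, and we
have
\begin{equation}
x_{\bh}^{\langle\pi\rangle}=x_{\bi}^{\delta}x_{\bj}^{\varepsilon}
\qquad\text{and}\qquad
V(\bh)=V(\bi)\cup V(\bj),
\label{eq.induced}
\end{equation}
the latter because every step covers at least one entry.

Now fix any $(\bi,\bj)\in\cI_n\times\cI_m$, and suppose that the number $g$
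occurs $a_g$ times in $\bi$ and $b_g$ times in $\bj$. A weakly increasing tuple
is determined by its multiplicities. Thus a labelled path induces $(\bi,\bj)$ if
and only if, for each $g$, its steps labelled $g$ add up to $(a_g,b_g)$. To
choose such a labelled path is therefore to choose paths $\pi_g\in\cP(a_g,b_g)$
independently for all $g$, label the steps of $\pi_g$ by $g$, and concatenate
$\pi_1,\pi_2,\ldots$ in this order. (Almost all of them are empty.) By Lemma
\ref{lem.paths}, the weights $w(\pi)$ of these labelled paths add up to
\begin{equation}
\prod_{g\geq 1}r^{[a_g>0\text{ and }b_g>0]}=r^{|V(\bi)\cap V(\bj)|}.
\label{eq.fibre}
\end{equation}

Grouping (\ref{eq.labelled}) by $(\bi,\bj)$ and using (\ref{eq.induced}) and
(\ref{eq.fibre}), we turn it into
\[
\sum_{\bi\in\cI_n}\ \sum_{\bj\in\cI_m}
r^{|V(\bi)\cup V(\bj)|+|V(\bi)\cap V(\bj)|}\,
x_{\bi}^{\delta}x_{\bj}^{\varepsilon}
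=\sum_{\bi\in\cI_n}r^{|V(\bi)|}x_{\bi}^{\delta}
\cdot\sum_{\bj\in\cI_m}r^{|V(\bj)|}x_{\bj}^{\varepsilon}.
\]
By Proposition \ref{prop.eta}, this is $\et{\delta}\et{\varepsilon}$. So
(\ref{eq.main}) holds, and with it Theorem \ref{thm.main}.
\end{proof}

\subsection{The product rule in terms of stufufufflers}

The second version \cite[Theorem 5.9]{GriVas24} records, for each entry, which
step covers it.

\begin{definition}
Take disjoint chains $P=\{p_1<\cdots<p_n\}$ and $Q=\{q_1<\cdots<q_m\}$. A
\emph{stufufuffler} is a surjection $f:P\sqcup Q\to[k]$, for some $k\in\NN$,
that is weakly increasing on each chain and whose fibre sizes
\[
a_s:=|f^{-1}(s)\cap P|\qquad\text{and}\qquad b_s:=|f^{-1}(s)\cap Q|
\]
satisfy $|a_s-b_s|\leq 1$ for all $s\in[k]$. Put
\[
\operatorname{loss}(f):=\sum_{s=1}^{k}\max\{a_s,b_s\}-k,
\qquad
\operatorname{poise}(f):=\sum_{s=1}^{k}[a_s=b_s],
\]
and let $\operatorname{wt}(f)$ be the composition of length $k$ with $s$-th
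entry $\sum_{f(p_u)=s}\delta_u+\sum_{f(q_v)=s}\varepsilon_v$.
\end{definition}

\begin{theorem}
\label{thm.stuf}We have
\[
\et{\delta}\et{\varepsilon}=\sum_{f\text{ a stufufuffler}}
(-q)^{\operatorname{loss}(f)}(q-1)^{\operatorname{poise}(f)}\,
\et{\operatorname{wt}(f)}.
\]
\end{theorem}

\begin{proof}
A weakly increasing map from a chain to $[k]$ is determined by its fibre sizes.
Hence $f\mapsto\pi=((a_1,b_1),\ldots,(a_k,b_k))$ is a bijection from the
stufufufflers to $\cP(n,m)$. It satisfies
$w(\pi)=(-q)^{\operatorname{loss}(f)}(q-1)^{\operatorname{poise}(f)}$ and
$\langle\pi\rangle=\operatorname{wt}(f)$, so the claim is (\ref{eq.main}).
\end{proof}

\subsection{The product rule in terms of subsets}

The third version (\cite[Theorem 5.14]{GriVas24}, \cite[Corollary 1]{GriVas22})
starts from an ordinary shuffle and merges some of its entries.

\begin{definition}
For an $m$-element subset $T$ of $[n+m]$, let
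$\delta\lfloor T\rfloor\varepsilon$ be the shuffle of $\delta$ and $\varepsilon$
in which the entries of $\varepsilon$ occupy the positions in $T$. Set
\[
T':=\{t\in T\mid t+1\in[n+m]\setminus T\}.
\]
For a composition $\gamma$ and subsets $I,J\subseteq[\ell(\gamma)-1]$ with
$1\notin J$, we obtain $\gamma^{\downarrow I\downarrow\downarrow J}$ from
$\gamma$ by turning the $t$-th comma into a plus sign whenever $t\in I$ or
$t\in J$ or $t+1\in J$.
\end{definition}

\begin{theorem}
\label{thm.subsets}We have
\[
\et{\delta}\et{\varepsilon}=\sum_{(T,I,J)}(-q)^{|J|}(q-1)^{|I|}\,
\et{(\delta\lfloor T\rfloor\varepsilon)^{\downarrow I\downarrow\downarrow J}},
\]
where $T$ runs through the $m$-element subsets of $[n+m]$, and $I$ and $J$ run
through the pairs of disjoint subsets of $T'$ with $1\notin J$.
\end{theorem}

\begin{proof}
We match the triples $(T,I,J)$ with the paths in $\cP(n,m)$. Encode $T$ as a
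word of length $n+m$, with the letter $\mathsf{e}$ at the positions in $T$ and
the letter $\mathsf{d}$ elsewhere. Then $T'$ is the set of positions at which a
factor $\mathsf{ed}$ begins, and these factors do not overlap. Contract the
factor at $t$ to a new letter $\mathsf{I}$ if $t\in I$, and to a new letter
$\mathsf{J}$ if $t\in J$. Give the four letters the values
\[
\mathsf{d}\mapsto(1,0),\qquad\mathsf{e}\mapsto(0,1),\qquad
\mathsf{I}\mapsto(1,1),\qquad\mathsf{J}\mapsto(1,1).
\]
The triples now correspond bijectively to the words in these four letters that
have total value $(n,m)$ and do not begin with $\mathsf{J}$.

Cutting before each letter other than $\mathsf{J}$ splits such a word uniquely
into blocks $\mathsf{d}\mathsf{J}^c$, $\mathsf{e}\mathsf{J}^c$ and
$\mathsf{I}\mathsf{J}^c$ with $c\in\NN$. These blocks have the values $(c+1,c)$,
$(c,c+1)$ and $(c+1,c+1)$, so each step is the value of exactly one block. We
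thus get a bijection $(T,I,J)\mapsto\pi\in\cP(n,m)$.

The weight of a step has one factor $-q$ for each $\mathsf{J}$ in its block and
one factor $q-1$ for each $\mathsf{I}$. Therefore
$w(\pi)=(-q)^{|J|}(q-1)^{|I|}$. The commas that become plus signs lie inside an
$\mathsf{I}$, inside a $\mathsf{J}$, or just before a $\mathsf{J}$; these are
exactly the commas inside the blocks. Therefore
$\langle\pi\rangle
=(\delta\lfloor T\rfloor\varepsilon)^{\downarrow I\downarrow\downarrow J}$, and
the claim is again (\ref{eq.main}).
\end{proof}

\begin{remark}
This bijection also explains Lemma \ref{lem.paths} without generating functions.
For fixed $T$, the sum of $(-q)^{|J|}(q-1)^{|I|}$ over all $I$ and $J$ is
\[
\prod_{t\in T'}\bigl(1+(q-1)-q\,[t\neq 1]\bigr),
\]
which vanishes unless $T'\subseteq\{1\}$. So at most two words in $\mathsf{d}$
and $\mathsf{e}$ contribute. The word $\mathsf{d}^n\mathsf{e}^m$ contributes
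$1$. The word $\mathsf{e}\,\mathsf{d}^n\mathsf{e}^{m-1}$, which has $T'=\{1\}$
when $n>0$ and $m>0$, contributes $q$ in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AguHsi04} M. Aguiar, S. K. Hsiao, \textit{Canonical characters on
quasi-symmetric functions and bivariate Catalan numbers}, arXiv:math/0408053.

\bibitem{BoNoTh22} O. Bouillot, J.-C. Novelli, J.-Y. Thibon, \textit{A
two-parameter deformation of the quasi-shuffle and new bases of quasi-symmetric
functions}, arXiv:2209.13317.

\bibitem{Gessel84} I. M. Gessel, \textit{Multipartite $P$-partitions and inner
products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{GriVas21} D. Grinberg, E. A. Vassilieva, \textit{Weighted posets and
the enriched monomial basis of QSym}, S\'em. Lothar. Combin. \textbf{85B}
(2021), Article 58; arXiv:2202.04720.

\bibitem{GriVas22} D. Grinberg, E. A. Vassilieva, \textit{A $q$-deformation of
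enriched $P$-partitions}, S\'em. Lothar. Combin. \textbf{86B} (2022), Article
78; arXiv:2202.06153.

\bibitem{GriVas24} D. Grinberg, E. A. Vassilieva, \textit{The enriched
$q$-monomial basis of the quasisymmetric functions}, Electron. J. Combin.
\textbf{31}(4) (2024), P4.20; arXiv:2309.01118. Numbered references are to the
version dated 1 June 2026.

\bibitem{HirSat22} M. Hirose, N. Sato, \textit{Block shuffle identities for
multiple zeta values}, arXiv:2206.03458.

\bibitem{Hoffma15} M. E. Hoffman, \textit{Quasi-symmetric functions and mod $p$
multiple harmonic sums}, Kyushu J. Math. \textbf{69} (2015), 345--366.

\bibitem{HofIha17} M. E. Hoffman, K. Ihara, \textit{Quasi-shuffle products
revisited}, J. Algebra \textbf{481} (2017), 293--326.

\bibitem{Hsiao07} S. K. Hsiao, \textit{Structure of the peak Hopf algebra of
quasisymmetric functions}, preprint, 2007.

\bibitem{Stembr97} J. R. Stembridge, \textit{Enriched $P$-partitions}, Trans.
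Amer. Math. Soc. \textbf{349} (1997), 763--788.

\bibitem{Yamamo13} S. Yamamoto, \textit{Interpolation of multiple zeta and
zeta-star values}, J. Algebra \textbf{385} (2013), 102--114.

\end{thebibliography}

\end{document}
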